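\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\rk}{\operatorname{rk}}
\newcommand{\rest}{{\restriction}}
\newcommand{\concat}{{}^\smallfrown}
\newcommand{\baire}{\omega^\omega}
\newcommand{\PP}{\mathbb P}
\newcommand{\lamg}{\lambda_\gamma(\aleph_0)}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Explicit Universal Colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kubi\'s and Shelah showed that for each countable ordinal $\gamma>0$ there is a universal $\sigma$-compact pair coloring of rank $\gamma$. It has no perfect homogeneous set, yet a ccc forcing gives it a homogeneous set of size $\lamg\ge\aleph_\gamma$. We give a short, self-contained proof. The coloring is defined by an explicit formula, the embeddings into it just spread out coordinates, and the forcing does not refer to the coloring.

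{\bf 2020 Mathematics Subject Classification:} Primary: 03E05, 03E15. Secondary: 03E35.

{\bf Keywords and phrases:} Universal coloring, homogeneous set, rank, ccc forcing.
\end{abstract}

\maketitle

\section{Introduction}

Every uncountable Borel set of reals has a perfect subset. The analogous statement for homogeneous sets of a Borel coloring $C\subseteq[X]^2$ of a Polish space depends on the complexity of $C$. If $C$ is $G_\delta$, an uncountable homogeneous set yields a perfect one \cite{Sh,K}. Shelah \cite{Sh} showed that this fails for $F_\sigma$ colorings, and he measured the failure by cardinals $\lamg$, defined through a rank of models. His examples with large homogeneous sets are added by forcing \cite[Theorem 1.13]{Sh}. Ros{\l}anowski and Shelah later adapted the method to translations of Borel sets (see \cite{RS}). For homogeneous sets of size $\aleph_1$ there is a direct example, due to Kubi\'s and Vejnar \cite{KV}.

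Kubi\'s and Shelah \cite{KS} proved that one coloring for each rank suffices, and that it exists in ZFC. For $0<\gamma<\omega_1$ they obtained a $\sigma$-compact pair coloring $C_\gamma$ of the Cantor set with the following properties.
\begin{enumerate}
\item[(A)] $C_\gamma$ is induced by a basic coloring tree of rank $\gamma$, and it has no perfect homogeneous set.
\item[(B)] Every coloring induced by a basic coloring tree of rank $\le\gamma$ embeds topologically into $C_\gamma$.
\item[(C)] For every infinite $\lambda\le\lamg$ there are a ccc forcing of size $\lambda$ and $\lambda$ dense subsets of it such that any filter meeting them gives a $C_\gamma$-homogeneous set of size $\lambda$.
\end{enumerate}
Their proof \cite[Section 5]{KS} builds, by recursion, a tree with an extension property for finite two-level objects called templates. Property (B) is derived from the extension property. The forcing consists of finite maps into this tree, and both the chain condition and the density argument require designing suitable templates.

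The purpose of this note is to prove (A)--(C) with no templates, extension property or recursive construction. We list all finite ranked trees as $F_0,F_1,\dots$ and let each point name the tree it belongs to: the \emph{positions} of its nonzero entries are the indices of the initial parts of a tree, and the \emph{values} of these entries spell a branch. Two points are joined if they name the same tree and are joined there. This gives (A) and (B) almost at once, with embeddings that also preserve non-edges. For (C) it is then enough to add \emph{some} tree of rank $\le\gamma$ with a large homogeneous set. We do so by a forcing whose chain condition and density properties both come from one three-case formula.

Several ingredients are borrowed. Certifying a rank by an ordinal and a critical element is the device of \cite{Sh,KS}. Adding a tree together with its homogeneous set, and giving new colors to new pairs in a $\Delta$-system argument, is Shelah's original strategy. Placing a model on each initial segment of a cardinal is also taken from \cite[Section 1]{Sh}. Our towers resemble Velleman's simplified morasses \cite{V}, and the conditions are ordered as in Hechler's forcing for an almost disjoint family \cite{H}. Making a code part of the point is the usual idea behind universal sets; what has to be arranged here is that the space stays compact and the rank does not grow.

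Section \ref{prelim} fixes the definitions, and Section \ref{rank} has three elementary facts about the rank. Properties (A) and (B) are proved in Section \ref{universal}, and (C) in Section \ref{large}. In Section \ref{extension} we check that the same forcing works for every tree with the extension property, which is the form in which (C) is stated in \cite[Theorem 5.9]{KS}. No result of \cite{KS} is used. Its upper bounds for general analytic colorings and its application to convexity are separate results, which we do not treat.

\section{Preliminaries}\label{prelim}

\subsection{Notation}
An ordinal $0<\gamma<\omega_1$ is fixed throughout. A \emph{coloring} of $X$ is a set $C\subseteq[X]^2$, and $P$ is \emph{$C$-homogeneous} if $[P]^2\subseteq C$. Perfect sets are nonempty. Our copy of the Cantor set is
$$\Omega=\{z\in\baire: z(m)\le m\text{ for all }m\}.$$
Each of the two ranks below is defined by its successor clause. It is understood that ``rank $\ge0$'' always holds, that at a limit $\beta$ ``rank $\ge\beta$'' means ``rank $\ge\alpha$ for all $\alpha<\beta$'', and that the rank is the largest $\alpha$ for which ``rank $\ge\alpha$'' holds, or $\infty$ if there is no largest one.

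\subsection{Coloring trees}
A \emph{triple of level $n$} is $(s,t,k)$, where $s,t\in\omega^n$ are distinct \emph{nodes} and $k\in\omega$ is the \emph{color}. We identify $(s,t,k)$ with $(t,s,k)$. For a set $T$ of triples, $T\rest n$ consists of its triples of level $\le n$. We call $T$ a \emph{basic coloring tree} on a compact set $K\subseteq\baire$ if its nodes are initial segments of points of $K$, each of its levels is finite, and each $(s,t,k)\in T$ extends to some $(s\concat i,t\concat j,k)\in T$. The sets
$$E_{k,n}=\{(x,y):(x\rest j,y\rest j,k)\in T\text{ for all }j\ge n\}\subseteq K^2$$
are compact and increase with $n$. The coloring \emph{induced} by $T$ is the $\sigma$-compact set $C(T)=\{\{x,y\}:(x,y)\in\bigcup_{k,n}E_{k,n}\}$.

Let $T$ be any set of triples. An \emph{approximation} of $T$ of level $n$ is a pair $a=(u,h)$, where $u\subseteq\omega^n$ is finite, $|u|\ge2$, $h\colon[u]^2\to\omega$, and $(s,t,h(s,t))\in T$ for all distinct $s,t\in u$. For an approximation $a'=(u',h')$ of higher level, $a<a'$ means that $u=\{s\rest n:s\in u'\}$ and that $h'(s,t)=h(s\rest n,t\rest n)$ whenever $s\rest n\ne t\rest n$. A node of $a$ \emph{splits} in $a'$ if it has at least two extensions in $u'$.

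Put $\rk_T(a)\ge\alpha+1$ if each node of $a$ splits in some $a'>a$ with $\rk_T(a')\ge\alpha$. Let $\rk(T)=\sup_a(\rk_T(a)+1)$.

\subsection{The rank of a model}
All models have countable vocabulary. A subset of a model $M$ is \emph{$z$-definable} if a quantifier-free formula with parameters from $z$ defines it. A nonempty finite set $w\subseteq M$ is \emph{independent} if no $x\in w$ lies in a finite $(w\setminus\{x\})$-definable set. For such $w$, put $\rk(w,M)\ge\alpha+1$ if for every $x\in w$ and every $(w\setminus\{x\})$-definable $B\ni x$ there is $y\in B\setminus w$ such that $w\cup\{y\}$ is independent and has rank $\ge\alpha$. Let $\rk(M)=\sup_w(\rk(w,M)+1)$, where $\sup\emptyset=0$.

The cardinal $\lamg$ is the least $\lambda$ such that all models of size $\ge\lambda$ have rank $\ge\gamma$. It exists and is at least $\aleph_\gamma$ \cite[Section 1]{Sh}. The proof of (C) uses only its definition.

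\section{The rank of a coloring tree}\label{rank}

We keep just one of the requirements which \cite{KS} imposes on ranked trees.

\begin{definition}
A \emph{ranking} of a set of triples assigns to each approximation $a$ an ordinal $r(a)<\gamma$ and a node $c(a)$ of $a$ so that
\begin{equation}\tag{$*$}
\text{if $a<a'$ and $c(a)$ splits in $a'$, then $r(a')<r(a)$.}
\end{equation}
\end{definition}

\begin{lemma}\label{ranking}
$T$ has a ranking if and only if\/ $\rk(T)\le\gamma$.
\end{lemma}

\begin{proof}
Given a ranking, induction on $\alpha$ shows that $\rk_T(a)\ge\alpha$ implies $r(a)\ge\alpha$: at a successor step, split $c(a)$ and use $(*)$. Conversely, if $\rk(T)\le\gamma$, let $r=\rk_T$ and let $c(a)$ be a node witnessing $\rk_T(a)\not\ge r(a)+1$.
\end{proof}

\begin{prop}\label{perfect}
If $T$ is a basic coloring tree of rank $\le\gamma$, then $C(T)$ has no perfect homogeneous set.
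\end{prop}

\begin{proof}
Fix a ranking. Suppose that $P$ is perfect and homogeneous, and write $P_s=\{x\in P:s\subseteq x\}$. Call an approximation $(u,h)$ of level $n$ \emph{solid} if $\emptyset\ne P_s\times P_t\subseteq E_{h(s,t),n}$ for all distinct $s,t\in u$.

If $P_s\ne\emptyset$, then $P_s\times P_s$ is covered by its nowhere dense diagonal and the closed sets $E_{k,n}$. By the Baire category theorem there are $k$, $m$ and distinct $s_0,s_1\in\omega^m$ extending $s$ such that $\emptyset\ne P_{s_0}\times P_{s_1}\subseteq E_{k,m}$. In particular, solid approximations exist. Take a solid $a$ with $r(a)$ least, and find $k,m,s_0,s_1$ for $s=c(a)$. Extend each other node of $a$ along a point of $P$ to length $m$. Give $\{s_0,s_1\}$ the color $k$, and let the remaining pairs inherit their colors from $a$. The result is a solid $a'>a$ in which $c(a)$ splits, so $r(a')<r(a)$, a contradiction.
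\end{proof}

The next example is needed only to see that the universal tree has rank exactly $\gamma$.

\begin{lemma}\label{example}
There is a basic coloring tree of rank $\gamma$.
\end{lemma}

\begin{proof}
Let $\xi_0,\xi_1,\dots$ list the ordinals below $\gamma$, each infinitely often. Consider the sequences $s\in2^{<\omega}$ for which $i\mapsto\xi_i$ is strictly decreasing on $s^{-1}(1)$. Let $S$ consist of all $(s,t,0)$, where $s\ne t$ are such sequences of equal length. For an approximation $a$, let $r(a)$ be the least $\xi_i$ such that $s(i)=1$ for some node $s$ of $a$, and let $c(a)$ be a node at which this minimum is attained. If $c(a)$ splits, one of its extensions has a new entry $1$. So $(r,c)$ is a ranking and $\rk(S)\le\gamma$.

Given $\alpha<r(a)$ and a node $s$ of $a$, choose $m\ge|s|$ with $\xi_m=\alpha$. Pad the nodes of $a$ with zeros to length $m+1$ and add the node $s\concat0\cdots01$ of that length. Then $s$ splits in the resulting $a'>a$, and $r(a')=\alpha$. By induction, $\rk_S(a)\ge r(a)$. Since $r$ takes all values below $\gamma$, we get $\rk(S)=\gamma$.
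\end{proof}

\section{Universal colorings}\label{universal}

There are countably many finite sets of triples equipped with a ranking. List them as $F_0,F_1,\dots$, each infinitely often. The ranking is part of $F_m$, and $F_m\rest n$ carries the restricted ranking.

The \emph{support} of $z\in\omega^{<\omega}$ is $\{m:z(m)\ne0\}$. If it is $\{m_1<\dots<m_n\}$, put
$$z^*=(z(m_1)-1,\dots,z(m_n)-1)\in\omega^n.$$

\begin{definition}
Let $U$ be the set of all triples $(y,z,k)$, with $y,z$ initial segments of points of $\Omega$, such that
\begin{enumerate}
\item[(U1)] $y$ and $z$ have the same nonempty support $\{m_1<\dots<m_n\}$;
\item[(U2)] $F_{m_i}=F_{m_n}\rest i$ for $i=1,\dots,n$;
\item[(U3)] $(y^*,z^*,k)\in F_{m_n}$.
\end{enumerate}
\end{definition}

Each level of $U$ is finite, and $(y,z,k)\in U$ implies $(y\concat0,z\concat0,k)\in U$. So $U$ is a basic coloring tree on $\Omega$. We put $C_\gamma=C(U)$.

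\begin{lemma}\label{upper}
$\rk(U)\le\gamma$.
\end{lemma}

\begin{proof}
All nodes of an approximation $a$ of $U$ have the same support $\{m_1<\dots<m_n\}$. Hence $z\mapsto z^*$ is one-to-one on them, and it turns $a$ into an approximation $a^*$ of $F_{m_n}$ of level $n$. Using the ranking of $F_{m_n}$, define $r(a)$ and $c(a)$ by $r(a)=r(a^*)$ and $c(a)^*=c(a^*)$.

Suppose that $a<b$ and $c(a)$ splits in $b$. The common support of the nodes of $b$ is then $\{m_1<\dots<m_n<\dots<m_l\}$ with $l>n$. Moreover $a^*<b^*$, and $c(a^*)$ splits in $b^*$. By (U2), $F_{m_n}=F_{m_l}\rest n$, so $(*)$ for $F_{m_l}$ gives $r(b)<r(a)$. Thus $U$ has a ranking.
\end{proof}

We can now prove (A) and (B).

\begin{theorem}\label{main1}
The tree $U$ has rank $\gamma$, and $C_\gamma$ has no perfect homogeneous set. If $S$ is a basic coloring tree of rank $\le\gamma$ on a compact set $K$, then there is a topological embedding $\varphi\colon K\to\Omega$ such that
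$$\{x,y\}\in C(S)\iff\{\varphi(x),\varphi(y)\}\in C_\gamma.$$
\end{theorem}

\begin{proof}
Fix a ranking of $S$. Choose $m_1<m_2<\cdots$ so that $F_{m_n}=S\rest n$ and $m_n>x(n-1)$ for all $x\in K$. Let
$$\varphi(x)(m_n)=x(n-1)+1\qquad(n\ge1),$$
and let all other entries of $\varphi(x)$ be $0$. This is a continuous injection of the compact set $K$ into $\Omega$. For $m_n<j\le m_{n+1}$ the definition of $U$ reads
$$(\varphi(x)\rest j,\varphi(y)\rest j,k)\in U\iff(x\rest n,y\rest n,k)\in S,$$
which gives the required equivalence.

The map $x\rest n\mapsto\varphi(x)\rest m_{n+1}$ carries approximations of $S$ to approximations of $U$, preserving $<$ and splitting. Hence $\rk(S)\le\rk(U)$. Now Lemmas \ref{example} and \ref{upper} give $\rk(U)=\gamma$, and Proposition \ref{perfect} excludes a perfect homogeneous set.
\end{proof}

A forcing extension has no new finite ranked sets of triples. So the theorem holds there for the same list $(F_m)$ and the same tree $U$.

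\section{Large homogeneous sets}\label{large}

We first extract from the rank of models the two properties that the forcing needs.

\begin{definition}
A \emph{$\gamma$-structure} is a set $X$ together with functions assigning to each finite $u\subseteq X$ with $|u|\ge2$ an ordinal $r(u)<\gamma$, a point $c(u)\in u$ and a label $\ell(u)\in\omega$, such that
\begin{enumerate}
\item[(S1)] if $u\subseteq v$, then $r(v)\le r(u)$;
\item[(S2)] if $u\ne v$, $u\setminus\{c(u)\}=v\setminus\{c(v)\}$ and $\ell(u)=\ell(v)$, then $r(u\cup v)<r(u)$.
\end{enumerate}
Subsets of $X$ inherit the structure. An \emph{embedding} of $\gamma$-structures is an injection which preserves $r$ and $\ell$ and commutes with $c$.
\end{definition}

\begin{lemma}\label{structure}
Every cardinal $\lambda\le\lamg$ carries a $\gamma$-structure.
\end{lemma}

\begin{proof}
For $\delta<\lambda$ we have $|\delta|<\lamg$, so there is a model $M_\delta$ of rank $<\gamma$ whose universe includes $\delta$. For nonempty finite $w\subseteq\delta$ let $\rho_\delta(w)=\rk(w,M_\delta)+1$ if $w$ is independent, and $\rho_\delta(w)=0$ otherwise. Then $\rho_\delta(w)\le\rk(M_\delta)<\gamma$.

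For finite $z\subseteq\lambda$, consider the sets $\delta\cap B$, where $\delta\in z$ and $B$ is $(z\cap\delta)$-definable in $M_\delta$. Let $\mathcal B(z)$ consist of these sets and of all singletons contained in the finite ones among them. This family is countable; fix a one-to-one numbering of it.

Given $u$, choose $\delta\in u$ and a nonempty $w\subseteq u\cap\delta$ which minimize $\rho_\delta(w)$, and let $r(u)$ be the minimum. Then (S1) holds. There are $x\in w$ and $B\in\mathcal B(u\setminus\{x\})$ such that $x\in B\subseteq\delta$ and
$$\rho_\delta(w\cup\{y\})<\rho_\delta(w)\quad\text{for all }y\in B\setminus w.$$
Indeed, for independent $w$ this is the failure of the successor clause at $\rk(w,M_\delta)$. Otherwise take $x$ witnessing dependence and $B=\{x\}$. Let $c(u)=x$, and let $\ell(u)$ be the number of $B$.

If $v$ is as in (S2), then the same set $B$ was chosen for $v$, and so $y=c(v)$ lies in $B\setminus u$. Therefore $r(u\cup v)\le\rho_\delta(w\cup\{y\})<\rho_\delta(w)=r(u)$.
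\end{proof}

\begin{definition}
A \emph{tower} is a finite or infinite sequence $A_0,A_1,\dots$ of $\gamma$-structures, with $\emptyset\ne A_n\subseteq3^n$, such that $s\mapsto s\rest n$ embeds each of the two \emph{halves}
$$\{s\in A_{n+1}:s(n)\ne2\},\qquad\{s\in A_{n+1}:s(n)\ne1\}$$
into $A_n$, and maps the first half onto $A_n$. Two sequences $s,t$ \emph{clash} at $i$ if $\{s(i),t(i)\}=\{1,2\}$.
\end{definition}

A subset of $A_{i+1}$ with no clash at $i$ lies in one of the halves. Descending one level at a time, we obtain:
\begin{enumerate}
\item[($\dagger$)] If $n\le m$ and no two members of $v\subseteq A_m$ clash at any $i\ge n$, then $s\mapsto s\rest n$ embeds $v$ into $A_n$.
\end{enumerate}
As $|A_0|=1$, any two distinct $s,t\in A_m$ clash somewhere. Let $d(s,t)$ be the last place where they do. The \emph{tree of} an infinite tower is
$$S=\{(s,t,d(s,t)): s,t\in A_n,\ s\ne t,\ n\in\omega\}.$$

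\begin{lemma}\label{tower}
The tree of an infinite tower is a basic coloring tree on $3^\omega$ of rank $\le\gamma$.
\end{lemma}

\begin{proof}
Its levels are finite, and every triple extends into the first half of the next level. To an approximation $(u,h)$ of level $n$ assign the values $r(u)$ and $c(u)$ computed in $A_n$. We check that this is a ranking.

Let $(u,h)<(u',h')$. A \emph{selector} is a set $v\subseteq u'$ containing exactly one extension of each member of $u$. For distinct $s,t\in v$ we have $d(s,t)=d(s\rest n,t\rest n)<n$. So by ($\dagger$), restriction maps every selector isomorphically onto $u$. If $c(u)$ splits, take two selectors $v\ne v'$ which differ only above $c(u)$. Then $v\setminus\{c(v)\}=v'\setminus\{c(v')\}$ and $\ell(v)=\ell(u)=\ell(v')$. By (S1) and (S2),
$$r(u')\le r(v\cup v')<r(v)=r(u).$$
Hence $(*)$ holds, and Lemma \ref{ranking} applies.
\end{proof}

We are ready for (C).

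\begin{theorem}\label{main2}
Let $\lambda\le\lamg$ be an infinite cardinal. There are a ccc forcing $\PP$ of size $\lambda$ and a family $\mathcal D$ of $\lambda$ dense subsets of\/ $\PP$ such that every filter meeting all members of $\mathcal D$ defines a $C_\gamma$-homogeneous set of size $\lambda$. In particular, $\PP$ forces that such a set exists.
\end{theorem}

\begin{proof}
Fix a $\gamma$-structure on $\lambda$, by Lemma \ref{structure}. A condition is a sequence $p=(A_0,\dots,A_n;\eta)$, where $A_0,\dots,A_n$ is a tower and $\eta$ is an isomorphism of a finite set $w\subseteq\lambda$ onto $A_n$. We write $n^p,w^p,\eta^p$ when necessary. A condition $q$ \emph{extends} $p$ if
\begin{enumerate}
\item[(i)] the tower of $p$ is an initial segment of the tower of $q$;
\item[(ii)] $w^p\subseteq w^q$, and $\eta^p(\alpha)\subseteq\eta^q(\alpha)$ for $\alpha\in w^p$;
\item[(iii)] for $\alpha,\beta\in w^p$, the sequences $\eta^q(\alpha),\eta^q(\beta)$ do not clash at any $i\ge n^p$.
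\end{enumerate}
This is a partial order. There are only countably many finite towers, and each singleton $w$ gives a condition with $n=0$. So $|\PP|=\lambda$.

\begin{claim}\label{amalgam}
Let $p=(A_0,\dots,A_n;\eta)$ be a condition with $w^p=w$. Let $v\subseteq\lambda$ be finite, and let $\theta\colon v\to A_n$ be an embedding which agrees with $\eta$ on $w\cap v$. Then $p$ has an extension $q$ with $w^q=w\cup v$ and $n^q=n+1$. If $\theta$ is onto, then $q$ also extends $(A_0,\dots,A_n;\theta)$.
\end{claim}

\begin{proof}
Define an injection $\zeta\colon w\cup v\to3^{n+1}$ by
$$\zeta(\alpha)=\begin{cases}
\eta(\alpha)\concat0&\text{if }\alpha\in w\cap v,\\
\eta(\alpha)\concat1&\text{if }\alpha\in w\setminus v,\\
\theta(\alpha)\concat2&\text{if }\alpha\in v\setminus w.
\end{cases}$$
Let $A_{n+1}$ be its range, with the structure copied from $w\cup v$. The halves of $A_{n+1}$ are $\zeta[w]$ and $\zeta[v]$. On them, restriction equals $\eta\circ\zeta^{-1}$ and $\theta\circ\zeta^{-1}$ respectively, and neither half has a clash at $n$. So $q=(A_0,\dots,A_{n+1};\zeta)$ is as required.
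\end{proof}

By the $\Delta$-system lemma, among uncountably many conditions there are two which have the same tower and whose maps agree on their common domain. They are compatible by Claim \ref{amalgam}, so $\PP$ is ccc.

Let $\mathcal D$ consist of the sets $\{p:\alpha\in w^p,\ n^p\ge n\}$ for $\alpha<\lambda$ and $n\in\omega$. They are dense by Claim \ref{amalgam}: taking $v=\emptyset$ increases $n^p$, and taking $v=\{\alpha\}$ adds a new point $\alpha$, since any map of a singleton into $A_{n^p}$ is an embedding.

Let $G$ be a filter meeting these sets, in the ground model or in an extension. The towers of its members form one infinite tower; let $S$ be its tree. For $\alpha<\lambda$ put
$$x_\alpha=\bigcup\{\eta^p(\alpha):p\in G,\ \alpha\in w^p\}\in3^\omega.$$
Given $\alpha\ne\beta$, take $p\in G$ with $\alpha,\beta\in w^p$. For every $j\ge n^p$, the sequences $x_\alpha\rest j$ and $x_\beta\rest j$ are distinct members of $A_j$, and by (iii) their last clash does not depend on $j$. Thus $\{x_\alpha:\alpha<\lambda\}$ is a $C(S)$-homogeneous set of size $\lambda$. By Lemma \ref{tower} and Theorem \ref{main1}, it embeds into $\Omega$ as a $C_\gamma$-homogeneous set.
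\end{proof}

\begin{corollary}
$MA_\kappa$ implies that $C_\gamma$ has a homogeneous set of size $\min\{\kappa,\lamg\}$. \qed
\end{corollary}

\section{An application: trees with the extension property}\label{extension}

Since $\PP$ does not mention $U$, it serves the trees of \cite{KS} equally well. We recall their definition. Call a ranking \emph{strong} if $r$ does not increase when an approximation is extended along $<$ or enlarged within its level, and if $c(a')$ extends $c(a)$ whenever $a<a'$ have equally many nodes and $r(a)=r(a')$. An embedding of strongly ranked trees consists of injections of nodes and of colors. The first must preserve the order and send levels into levels; together they must carry triples to triples, commute with $c$, and not decrease $r$.

A \emph{template} is a finite strongly ranked tree with two levels, in which each lower node has at most two successors. A strongly ranked basic coloring tree $T$ has the \emph{extension property} if every embedding of the lower level of a template into $T$ extends to the whole template. These are the \emph{universal $\gamma$-ranked trees} of \cite{KS}. Embeddings may skip levels, so here, as in the last step of the proof of \cite[Theorem 5.9]{KS}, the pair of limits of every infinite chain of triples of $T$ with a fixed color is counted in the induced coloring.

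\begin{corollary}
Theorem \ref{main2} holds, with the same $\PP$ and $\mathcal D$, for the coloring induced by any tree $T$ with the extension property.
\end{corollary}

\begin{proof}
The extension property concerns only finite parts of $T$, so it persists in forcing extensions. Let $S$ and $x_\alpha$ be as in the proof of Theorem \ref{main2}. The ranking of $S$ from Lemma \ref{tower} is strong, by (S1) and because restriction is an isomorphism on selectors. Each node has at most two successors, one in each half. So any two consecutive levels of $S$ form a template.

Start with the last level of $S$ that has no triples, and apply the extension property level after level. Every color of one level reappears on the next, so the resulting maps combine into an embedding $f$ of $S$ into $T$. The points $\bigcup_nf(x_\alpha\rest n)$, $\alpha<\lambda$, are distinct, and any two of them are the limits of an infinite chain in $T$ with a fixed color.
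\end{proof}

\end{document}
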